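\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalK}{\mathcal{K}}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalX}{\mathcal{X}}
\newcommand{\bfe}{\mathbf{e}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Instability of viscous--capillary phase boundaries and failure of the kinetic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the one-dimensional $p$-system with viscosity $\eps$, capillarity $\delta$, and the trilinear law of Abeyaratne and Knowles, we show that subsonic phase boundaries near the end of the kinetic curve are spectrally stable if $4<\eps^2/\delta<81/8$ and unstable if $\eps^2/\delta>81/8$. Throughout the latter range we construct, for smooth pressures of van der Waals type, time-periodic phase boundaries whose endstates are joined by no traveling wave. Strong limits of vanishing viscosity and capillarity therefore need not obey the traveling-wave kinetic relation.
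\end{abstract}

\section{Introduction}\label{introduction}

Consider a traveling-wave solution
\begin{equation}\label{profile}
(\bar v,\bar u)(x-st),\qquad \lim_{x\to\pm\infty}(\bar v,\bar u)(x)=(v_\pm,u_\pm),
\end{equation}
of the {\it viscosity--capillarity model}
\begin{equation}\label{main}
v_t-u_x=0,\qquad u_t+p(v)_x=\eps u_{xx}-\delta v_{xxx},
\end{equation}
where $x\in\R$, $\eps,\delta>0$, $v$ is specific volume or strain, and $u$ is velocity. The pressure is of {\it van der Waals type}: it is first convex and then concave, it increases on a bounded {\it spinodal} interval, and it decreases on the two complementary intervals, called {\it phases}.

A {\it subsonic phase boundary} is a discontinuity
\begin{equation}\label{shock}
(v^0,u^0)(x,t)=\begin{cases}(v_-,u_-),&x<st,\\ (v_+,u_+),&x>st,\end{cases}
\end{equation}
with $v_\pm$ in different phases and $s^2<-p'(v_\pm)$, which solves \eqref{main} weakly for $\eps=\delta=0$. That is,
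\begin{equation}\label{RH}
u_-+sv_-=u_++sv_+,\qquad p(v_-)+s^2v_-=p(v_+)+s^2v_+=:K.
\end{equation}
By symmetry, we restrict to $s>0$ and $v_-<v_+$.

\begin{defi}\label{admissible}
The phase boundary \eqref{shock} satisfies the {\it kinetic relation} if \eqref{main} has a traveling wave \eqref{profile} with the same speed and endstates. This wave is {\it spectrally stable} if the equations linearized about it have no solution $e^{\lambda t}(V,U)(x-st)$ with $0\ne(V,U)\in H^2\times H^1$ and $\lambda$ in
$$\CalH:=\{\Re\lambda\ge0\}\setminus\{0\}.$$
\end{defi}

Subsonic phase boundaries are undercompressive, so one condition beyond \eqref{RH} is needed to determine their motion. Existence of a traveling wave is such a condition, of the form $K=\CalK(s)$. It was proposed by Slemrod \cite{Sl} and Truskinovsky (see \cite{T}), computed for the trilinear law by Abeyaratne and Knowles \cite{AK2}, and is the basic example in the theory of kinetic relations \cite{AK1,L}; see also \cite{Pre}. Its purpose is to describe the limits as $\eta\to0$ of solutions of
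\begin{equation}\label{scaled}
v_t-u_x=0,\qquad u_t+p(v)_x=\eta\eps u_{xx}-\eta^2\delta v_{xxx}.
\end{equation}
This use of it raises two questions.

\medskip
(Q1)\quad Are the traveling waves that define the kinetic relation stable?

\smallskip
(Q2)\quad Does every subsonic phase boundary that is a bounded, strong limit of solutions of \eqref{scaled} satisfy the kinetic relation?
\medskip

Previous results on these waves point toward stability. Zumbrun \cite{Z} proved stability of monotone stationary and nearly stationary waves. For $\eps=0$, spectral and orbital stability of moving waves were obtained in \cite{B,BDDJ}; the first of these papers also studies small viscosity. Stability of the sharp interface is treated in \cite{FP}, and that of Lax shocks of \eqref{main} in \cite{Hu}. For general parabolic systems, an Evans function condition on an undercompressive profile implies nonlinear stability \cite{HZ}, and implies that the discontinuity is attained in the small-viscosity limit \cite{GMWZ}. To our knowledge, (Q1) has remained open for waves of finite speed and finite viscosity, and no counterexample to (Q2) has been given.

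In this paper we answer both questions in the negative, and find the ratio of viscosity to capillarity at which the instability appears. Our hypotheses are the following.

\medskip
(H1)\quad $p=p_h$ for some $h\ge0$. Here $p_0$ is continuous and piecewise affine, with slopes $-c_-^2$, $m$, $-c_+^2$ on $(-\infty,\alpha)$, $(\alpha,\beta)$, $(\beta,\infty)$, where $c_\pm,m>0$. For $h>0$, $p_h$ is the convolution of $p_0$ with an even, nonnegative mollifier supported in $[-h,h]$.

\smallskip
(H2)\quad $\eps^2>4\delta$, and $s_*:=\big(4\delta m/(\eps^2-4\delta)\big)^{1/2}<\min c_\pm$.

\begin{rem}
For small $h>0$, $p_h$ is a $C^\infty$ pressure of van der Waals type. Hypothesis (H2) holds for any $p_0$ if $\eps^2/\delta$ is large. If $m\le\min c_\pm^2$, it holds whenever $\eps^2>8\delta$.
\end{rem}

For $p=p_0$ there is one wave for each $s\in(0,s_*)$, up to translation in $x$ and $u$; see Lemma \ref{trilinear}.

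\begin{theo}\label{threshold}
Assume (H1)--(H2).

(i) If $\eps^2/\delta<81/8$ and $p=p_0$, the wave of speed $s$ is spectrally stable for all $s<s_*$ sufficiently close to $s_*$.

(ii) If $\eps^2/\delta>81/8$ and $p=p_0$, the number of its eigenvalues in $\Re\lambda>0$ tends to infinity as $s\uparrow s_*$. None of them is real.

(iii) If $\eps^2/\delta>81/8$, then for $s<s_*$ close to $s_*$, and $h>0$ small depending on $s$, the pressure $p_h$ has a monotone subsonic wave of speed $s$ that is spectrally unstable and nonlinearly orbitally unstable.
\end{theo}

Our main theorem says that the instability has consequences in the sharp-interface limit.

\begin{theo}\label{failure}
Assume (H1)--(H2) and $\eps^2/\delta>81/8$, and let $p=p_h$ with $h>0$ sufficiently small. Then there is a subsonic phase boundary \eqref{shock}, strictly dissipating energy, with the following properties.

(i) It violates the kinetic relation. Its endstates are joined by no traveling wave of \eqref{main}, nor by any chain of traveling waves of speed $s$.

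(ii) System \eqref{main} has a smooth solution $(v,u)(x-st,t)$, periodic in the second argument, that tends to $(v_\pm,u_\pm)$ as $x-st\to\pm\infty$.

(iii) System \eqref{scaled} has smooth, uniformly bounded solutions $(v^\eta,u^\eta)$ that converge to \eqref{shock} at every point off the line $x=st$ and satisfy
\begin{equation}\label{rate}
\sup_{t\in\R}\Big(\|(v^\eta,u^\eta)(t)-(v^0,u^0)(t)\|_{L^2}+\eta\|v^\eta_x(t)\|_{L^2}\Big)\le C\eta^{1/2}.
\end{equation}
\end{theo}

\begin{rem}
We show in Proposition \ref{noreal} that a monotone subsonic wave has no positive eigenvalue, whatever the pressure. Tests that detect real eigenvalues, such as the stability index of \cite{GZ}, therefore cannot see this instability.
\end{rem}

\begin{rem}
We do not claim that the periodic solutions are stable, nor that the classical van der Waals isotherm has unstable waves. The threshold $81/8$ is proved sharp for the trilinear waves with $s$ near $s_*$.
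\end{rem}

The mechanism is as follows. As $s\uparrow s_*$, the profile spends an ever longer interval in the spinodal region. It is known from Kulikovskii \cite{Ku} and Sandstede and Scheel \cite{SS1} that eigenvalues on long intervals accumulate on the absolute spectrum. Goh and Scheel \cite{GS} used this to obtain Hopf bifurcation from Cahn--Hilliard fronts with an externally imposed unstable plateau, and theirs is the work closest to ours in method. Here the plateau is generated by the wave itself, which ties its length to the speed and produces the number $81/8$.

Hopf bifurcation from viscous shocks was established, under spectral hypotheses, in \cite{TZ,SS2}; see \cite{BFZ} for numerical examples. For a Lax shock with a transverse profile it creates no new discontinuities, since all nearby Lax shocks have profiles too. Our task is thus twofold: to verify the spectral hypotheses, including nonresonance, and to prove that the periodic branch leaves the kinetic curve. The first reduces to Descartes' rule of signs for one quartic. The second reduces to a Melnikov integral, which is a difference of contributions from the two ends of the plateau, one exponentially larger than the other.

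\medskip
{\bf Plan of the paper.} Sections \ref{prof} and \ref{lin} describe the profiles and their Evans function. Section \ref{roots} contains the algebraic lemmas on the spinodal dispersion relation. In Section \ref{long} we prove Theorem \ref{threshold} and locate a Hopf point. We construct periodic solutions in Section \ref{scheme}, and prove Theorem \ref{failure} in Section \ref{proof}.

\section{Profile facts}\label{prof}

Rescaling $x$ and $t$, we take $\delta=1$, and we set
$$k:=\eps s/2,\qquad \theta:=4/\eps^2\in(0,1).$$
Thus $\eps^2/\delta>81/8$ means $\theta<32/81$. A profile satisfies $\bar u+s\bar v=\text{const}$ and
\begin{equation}\label{ODE}
\bar v''+2k\bar v'+f(\bar v)=0,\qquad f(v):=p(v)+s^2v-K.
\end{equation}
Differentiating gives $M\bar v'=0$, where
\begin{equation}\label{M}
M:=\partial_x^2+2k\partial_x-q(x),\qquad q:=-p'(\bar v)-s^2 .
\end{equation}
For $p=p_0$, the function $q$ takes the values $q_\pm:=c_\pm^2-s^2>0$ in the two phases and $q_{\rm sp}:=-m-s^2$ in the spinodal interval.

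\begin{lem}\label{monotone}
Let $f$ have exactly three zeroes $v_-<v_m<v_+$, all simple, with $f'(v_\pm)<0$. Then any solution of \eqref{ODE} from $v_-$ to $v_+$ has $\bar v'>0$, and there is no solution from $v_m$ to $v_+$.
\end{lem}

\begin{proof}
Let $F'=f$. The energy $\frac12(\bar v')^2+F(\bar v)$ strictly decreases along nonconstant solutions, and $F(v_m)<F(v_+)$. This gives the second claim. The branch of the unstable manifold of $v_-$ that enters $v<v_-$ decreases forever, since $(e^{2kx}\bar v')'=-e^{2kx}f<0$ there. On the other branch, a first zero of $\bar v'$ would have $f(\bar v)\ge0$, hence $\bar v\in[v_m,v_+]$. The energy would then be at most $F(v_+)$, which rules out convergence to $v_+$.
\end{proof}

\begin{lem}[cf.\ \cite{AK2}]\label{trilinear}
For $p=p_0$ and $0<s<s_*$, there is a unique increasing profile from $v_-<\alpha$ to $v_+>\beta$ with $\bar v(0)=\alpha$. The length $L=L(s)$ defined by $\bar v(L)=\beta$ satisfies $L'>0$ and $L\to\infty$ as $s\uparrow s_*$. The inverse function $s(L)$ is holomorphic in $1/L$ near $0$, with
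\begin{equation}\label{sL}
s(L)=s_*+O(L^{-2}).
\end{equation}
\end{lem}

\begin{proof}
Write $\bar v'=e^{-kx}\psi$, so that $\psi''=(q+k^2)\psi$. Put
$$\nu^2:=m+s^2-k^2=m(1-s^2/s_*^2),\qquad g_\pm^2:=q_\pm+k^2=c_\pm^2+m-\nu^2,$$
with $\nu>0$ and $g_\pm>k$. Then $\psi$ must be a multiple of $e^{g_-x}$ for $x<0$ and of $e^{-g_+x}$ for $x>L$, with $\psi''=-\nu^2\psi$ in between. A positive $C^1$ function of this kind exists exactly when
\begin{equation}\label{length}
\nu L=\pi-\arctan(\nu/g_-)-\arctan(\nu/g_+).
\end{equation}
Its size is fixed by $\int_0^L\bar v'=\beta-\alpha$. Integrating $M\bar v'=0$ then gives \eqref{ODE} for some $K=:\CalK_0(s)$. The remaining claims follow from \eqref{length}, which determines $\nu=\pi/L+O(L^{-2})$ as a holomorphic function of $1/L$.
\end{proof}

\begin{lem}\label{smoothing}
Fix $s_0\in(0,s_*)$. There is a neighborhood of $\CalK_0(s_0)$ that contains, for each $s$ near $s_0$ and each small $h\ge0$, exactly one value $K=\CalK_h(s)$ for which \eqref{ODE}, with $p=p_h$, has a solution from $v_-$ to $v_+$. Both $\CalK_h(s)$ and this solution, normalized by $\bar v(0)=\alpha$, depend continuously on $(h,s)$, the latter in $C^1_b(\R)$. The function $q$ has uniformly bounded variation, equals $q_\pm$ outside a fixed bounded interval, and depends continuously on $(h,s)$ in $L^2_{\rm loc}$.
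\end{lem}

\begin{proof}
For these parameters $f$ is as in Lemma \ref{monotone} and is affine near $v_\pm$. The unstable manifold of $v_-$ and the stable manifold of $v_+$ are graphs $v'=y_\mp(v)>0$ as far as $v_c:=(\alpha+\beta)/2$. They depend continuously on $(h,s,K)$, since the $p_h$ are uniformly Lipschitz and continuous in $h$ in the uniform norm. They solve $dy/dv=-2k-f(v)/y$.

Increasing $K$ increases the righthand side of this equation and moves both $v_\pm$ to the left. By comparison, $y_-(v_c)-y_+(v_c)$ is strictly increasing in $K$. It thus has a unique zero, continuous in $(h,s)$, and by Lemma \ref{monotone} there is no other connection. The claims about $q$ follow from \eqref{M}, monotonicity of $\bar v$, and dominated convergence.
\end{proof}

\section{Linearized equations}\label{lin}

The eigenvalue equations are
$$\lambda V=(sV+U)',\qquad \lambda U=T',\qquad T:=sU+\eps U'-V''-p'(\bar v)V.$$
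For $\lambda\ne0$, the function $X:=\lambda^{-2}(s^2V+sU+T)$ satisfies $V=X''$ and $U=\lambda X'-sX''$. Hence $\lambda$ is an eigenvalue if and only if there is a nonzero $X\in H^4$ with
\begin{equation}\label{L}
\CalL(\lambda)X:=MX''-\eps\lambda X''-2s\lambda X'+\lambda^2X=0 .
\end{equation}
For constant $q$, the symbol of $\CalL(\lambda)$ is
$$P(\mu)=\mu^4+2k\mu^3-(q+\eps\lambda)\mu^2-2s\lambda\mu+\lambda^2 .$$
We write $P_\pm$ and $P_{\rm sp}$ for $q=q_\pm$ and $q=q_{\rm sp}$. Since
\begin{equation}\label{coprime}
P_\pm-P_{\rm sp}=(q_{\rm sp}-q_\pm)\mu^2,\qquad P_{\rm sp}(0)=\lambda^2,
\end{equation}
{\it the polynomials $P_\pm$ and $P_{\rm sp}$ have no common root when $\lambda\ne0$.} Let $d_1,d_2>0$ satisfy $d_1+d_2=\eps$ and $d_1d_2=1$.

\begin{lem}\label{fredholm}
For $\lambda\in\CalH$, each of $P_\pm$ has two roots on each side of the imaginary axis, and $\CalL(\lambda):H^4\to L^2$ is Fredholm of index zero. There are $R$ and $C$, depending only on $\eps$ and on bounds for $s$ and $|q|$, such that $\CalL(\lambda)$ is invertible for $\Re\lambda\ge0$, $|\lambda|\ge R$, with
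\begin{equation}\label{high}
\|X\|_{H^4}+|\lambda|^2\|X\|_{L^2}\le C\|\CalL(\lambda)X\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
If $P_\pm(i\xi)=0$ with $\xi$ real, then $z=\lambda-is\xi$ solves $z^2+\eps\xi^2z+\xi^4+c_\pm^2\xi^2=0$. This forces $\Re\lambda<0$ or $\lambda=\xi=0$. For large $\lambda>0$ the roots are asymptotic to $\pm(\lambda/d_j)^{1/2}$. The count follows, and with it the Fredholm property \cite{Pa}.

The principal part $(\lambda-d_1\partial_x^2)(\lambda-d_2\partial_x^2)$ has symbol of modulus at least $C^{-1}(\xi^4+|\lambda|^2)$. The remaining terms are $O(|\lambda|^{-1/2})$ relative to it. A Neumann series gives \eqref{high}.
\end{proof}

We use the Evans function in the exterior-product form of \cite{AGJ}. Let $Q$ be a monic quadratic with roots $\mu_1,\mu_2$. The jets $(X,X',X'',X''')$ of solutions of $Q(\partial_x)X=0$ form a plane in $\C^4$, represented by
$$\bfe(Q):=\frac{(1,\mu_1,\mu_1^2,\mu_1^3)\wedge(1,\mu_2,\mu_2^2,\mu_2^3)}{\mu_2-\mu_1},$$
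which is polynomial in the coefficients of $Q$. By Vandermonde's formula,
$$[Q,\tilde Q]:=\bfe(Q)\wedge\bfe(\tilde Q)=\prod_{i,j}(\tilde\mu_j-\mu_i)$$
is the resultant of $Q$ and $\tilde Q$. Let $Q_-$ be the monic factor of $P_-$ with roots in $\Re\mu>0$, and $Q_+$ that of $P_+$ with roots in $\Re\mu<0$. Let $\Phi$ be the solution operator of \eqref{L} across an interval outside which $q=q_\pm$, acting on $2$-vectors. Then
\begin{equation}\label{evans}
D(\lambda,s):=\big(\Phi\,\bfe(Q_-)\big)\wedge\bfe(Q_+)
\end{equation}
is holomorphic near $\CalH$ and vanishes in $\CalH$ exactly at the eigenvalues. At a simple zero the eigenspace is one-dimensional. Enlarging the interval multiplies $D$ by a nonvanishing factor. For $p=p_0$ we use $[0,L]$, and $D$ is then holomorphic in $s$ as well.

\begin{lem}\label{origin}
The factors $Q_\pm$, and hence $D$, extend holomorphically to a neighborhood of $\lambda=0$, locally uniformly in $s\in(0,\min c_\pm)$. Moreover, $D=O(\lambda^2)$.
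\end{lem}

\begin{proof}
At $\lambda=0$ the nonzero roots of $P_\pm$ are simple. Substituting $\mu=\lambda\sigma$ shows that the two small roots are holomorphic too. The roots of $Q_\pm$ are
\begin{equation}\label{slow}
\mu_\pm^{\rm slow}=\frac{\lambda}{s\mp c_\pm}+O(\lambda^2),\qquad \mu_\pm^{\rm fast}=-k\mp g_\pm+O(\lambda).
\end{equation}
Let $X_\pm$ and $Z_\pm$ be the solutions of \eqref{L} given near $\pm\infty$ by the slow and fast exponentials. Up to a nonvanishing factor, $D$ is their Wronskian.

For any constant $\sigma$, the function $1+\lambda\sigma x$ solves \eqref{L} up to $O(\lambda^2)$. Hence $X_\pm=1+\lambda x/(s\mp c_\pm)+O(\lambda^2)$ in $C^3_{\rm loc}$. After scaling, $Z_\pm'=\bar v-v_\pm$ at $\lambda=0$, so that
$$Z_--Z_+=(v_+-v_-)x+\text{const}+O(\lambda).$$
Thus $X_+$ is a linear combination of $X_-$, $Z_-$, $Z_+$ up to $O(\lambda^2)$.
\end{proof}

The next result does not use (H1)--(H2).

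\begin{prop}\label{noreal}
Let $\eps>0$, and let $p$ be any $C^2$ or trilinear pressure. A profile with $\bar v'>0$, $s>0$, and $s^2<-p'(v_\pm)$ has no eigenvalue $\lambda>0$.
\end{prop}

\begin{proof}
The function $\gamma:=\bar v''/\bar v'$ has finite limits at $\pm\infty$, and $M=(\partial_x+2k+\gamma)(\partial_x-\gamma)$. In the variables $W=X'$, $V=X''$, $G=V'-\gamma V$, $\Sigma=\lambda^2X-s\lambda W$, equation \eqref{L} reads
$$
\begin{aligned}
W'&=V,& \Sigma'&=\lambda^2W-s\lambda V,\\
V'&=\gamma V+G,\quad& G'&=-(2k+\gamma)G+\eps\lambda V+s\lambda W-\Sigma .
\end{aligned}
$$
Take two real solutions spanning those that decay at $-\infty$, and write $\{A,B\}:=A_1B_2-A_2B_1$ for their minors. Set
$$
\begin{gathered}
y_1=\{W,V\},\quad y_2=\{\Sigma,V\},\quad y_3=\{W,G\},\quad y_4=\{\Sigma,G\},\\
y_5=\{\Sigma,W\}+\{V,G\},\qquad y_6=\{\Sigma,W\}-\{V,G\}.
\end{gathered}
$$
Then
$$
\begin{aligned}
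y_1'&=\gamma y_1+y_3,& y_2'&=\gamma y_2+\lambda^2y_1+y_4,\\
y_3'&=-(2k+\gamma)y_3+\eps\lambda y_1+y_5,\ & y_4'&=-(2k+\gamma)y_4+\eps\lambda y_2+\lambda^2y_3+s\lambda y_6,\\
y_5'&=-ky_5+2y_2+ky_6,& y_6'&=-ky_6+2s\lambda y_1+ky_5 .
\end{aligned}
$$
This system is cooperative and irreducible. The root count in Lemma \ref{fredholm} holds for every $\eps>0$. So at either end, the Perron eigenvalue $\rho_\pm$ of the limiting matrix is the sum of the two roots of $P_\pm$ with positive real part.

As $x\to-\infty$, the direction of $y$ tends to that of the Perron vector. After a change of sign, all $y_j$ are therefore positive for all $x$. Pairing with the positive left Perron vector at $+\infty$ gives $|y|\ge e^{(\rho_+-o(1))x}$. If some combination of the two solutions decayed at $+\infty$, their exterior product would grow at a rate strictly below $\rho_+$.
\end{proof}

\section{Algebraic lemmas}\label{roots}

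At $s=s_*$ we have $q_{\rm sp}=-k_*^2$, where $k_*:=\eps s_*/2$. With $\lambda=k_*^2\Lambda/\eps$, we find that $P_{\rm sp}(k_*\mu)=k_*^4\hat P(\mu,\Lambda)$, where
\begin{equation}\label{Phat}
\hat P(\mu,\Lambda):=\mu^2(\mu+1)^2-\Lambda\mu(\mu+\theta)+\tfrac\theta4\Lambda^2 .
\end{equation}
For $0<a\le\frac12$, let $\Gamma_a$ be the line $\Re\mu=-a$. We say that $\Gamma_a$ {\it splits} at $\Lambda$ if $\hat P(\cdot,\Lambda)$ has two roots strictly on each side of it. This holds for $\Lambda$ near $0$, where the roots are near $0,0,-1,-1$. It also holds for large $\Lambda$ with $\Re\Lambda\ge0$, where $\mu^2\sim\frac12(1\pm\sqrt{1-\theta})\Lambda$.

We shall use the following identity for the roots $z_1,z_2$ of $z^2+Bz+C$, which is checked by expanding both sides:
\begin{equation}\label{hurwitz}
\Re B\;\Re(\bar BC)-(\Im C)^2=\Re z_1\;\Re z_2\;|z_1+\bar z_2|^2 .
\end{equation}
For $\mu=-a+i\xi$, $\xi\ge0$, let $\Lambda_1(\xi),\Lambda_2(\xi)$ be the roots of $\hat P(\mu,\cdot)$. They never vanish, and their real parts tend to $-\infty$ as $\xi\to\infty$. The discriminant is $(1-\theta)\mu^2(\mu^2-\theta)$, so they are distinct and analytic unless $\xi=0$ and $a=\sqrt\theta$. By \eqref{hurwitz},
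\begin{equation}\label{Hprod}
\Re\Lambda_1\;\Re\Lambda_2\;|\Lambda_1+\bar\Lambda_2|^2=(4/\theta)^3H(\xi^2),
\end{equation}
where, with $b:=1-2a$, $A_1:=a(1-a)$, and $A_2:=a(\theta-a)$,
\begin{equation}\label{H}
\begin{aligned}
H(y):={}&(y+A_2)^2\big((y+A_1)^2-b^2y\big)\\
&+2b(\theta-2a)\,y(y+A_1)(y+A_2)-\theta b^2y(y+A_1)^2 .
\end{aligned}
\end{equation}

\begin{lem}\label{stableline}
If $32/81<\theta<1$, then $\Gamma_{1/3}$ splits at every $\Lambda$ with $\Re\Lambda\ge0$.
\end{lem}

\begin{proof}
For $a=1/3$,
$$
\begin{aligned}
9^4H(y/9)={}&y^4+(11\theta-3)y^3+(27\theta^2+2\theta-5)y^2\\
&+(63\theta^2-34\theta+3)y+4(3\theta-1)^2 .
\end{aligned}
$$
At $\theta=32/81$ this equals $(y-\frac13)^2(y^2+\frac{163}{81}y+\frac{100}{81})$. The four lower coefficients are strictly increasing in $\theta\ge1/3$. Hence $H>0$ on $[0,\infty)$, and \eqref{Hprod} gives $\Re\Lambda_j<0$ for all $\xi$. By conjugation symmetry, no root $\mu$ meets $\Gamma_{1/3}$ while $\Re\Lambda\ge0$.
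\end{proof}

\begin{lem}\label{pinch}
If $0<\theta<32/81$, then for every $a\in(0,\frac12]$ one of the functions $\Re\Lambda_j(\xi)$ takes a positive value.
\end{lem}

\begin{proof}
Otherwise, $\Gamma_a$ would split at every $\Lambda$ with $\Re\Lambda>0$. We exhibit such a $\Lambda$ at which no vertical line splits.

The cubic $4\mu^3-\theta(1+3\mu)$ has a root $\rho\in(0,\frac23)$, because $4\rho^3/(1+3\rho)$ increases from $0$ to $32/81$ on that interval. Its other roots have sum $-\rho$ and product $\rho^2/(1+3\rho)>\rho^2/4$. They are therefore nonreal, with real part $-\rho/2$. Let $\mu_0$ be one of them, and put $\Lambda_0:=1+3\mu_0$ and $w:=1+2\mu_0$. Then $\Re\Lambda_0=1-3\rho/2>0$. Using $\theta\Lambda_0=4\mu_0^3$, we find that
$$\hat P(\mu_0+z,\Lambda_0)=z^2(z^2+2wz+3\mu_0w).$$
For the quadratic factor, the lefthand side of \eqref{hurwitz} is at most $12|w|^2\,\Re w\,\Re\mu_0<0$. So one root of $\hat P(\cdot,\Lambda_0)$ lies strictly to the left of the double root $\mu_0$, and the other lies strictly to its right.
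\end{proof}

\begin{lem}\label{descartes}
Let $0<\theta<\frac12$ and $0<a\le\frac12$. Then $H$ has at most two zeroes in $[0,\infty)$, counted with multiplicity. If $a=\theta$, it has two simple ones, one of which is $0$.
\end{lem}

\begin{proof}
Write $H=y^4+H_3y^3+H_2y^2+H_1y+H_0$. From \eqref{H}, $H_0=A_1^2A_2^2$ and
$$
\begin{aligned}
H_3&=(1+2ab)\theta-b,\\
H_2/a&=(2-3a)\theta^2+2\big(a^2-(1-a)b^2\big)\theta-a(b+2a^2).
\end{aligned}
$$
We claim that $H_3<0$ implies $H_2<0$. Indeed, $H_3<0$ means $\theta<\theta_1:=b/(1+2ab)$. The coefficient $H_2$ is convex in $\theta$ and negative at $\theta=0$. At $\theta=\theta_1$ it equals
$$-a^2\big(2a^2+\theta_1^2(1-b-b^2+3b^3)\big).$$
This is negative, since $1-b-b^2>0$ for $0\le b\le\frac13$, while $1-b>0$ and $3b^3\ge b^2$ for $\frac13\le b<1$. The claim follows.

If $a\ne\theta$, then $H_0>0$, and the claim leaves at most two sign changes among the coefficients. If $a=\theta$, then $H_0=0$ and $H_1=-\theta b^2A_1^2<0$, and the claim leaves exactly one. Descartes' rule completes the proof.
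\end{proof}

\begin{prop}\label{crossing}
Let $0<\theta<32/81$. There are $a_*\in(0,\frac12)$ and $\Omega_*>0$ such that:

(i) $\Gamma_{a_*}$ splits at $\Lambda=i\Omega$ for every positive $\Omega\ne\Omega_*$.

(ii) At $\Lambda=i\Omega_*$ the four roots are distinct, and can be numbered so that
$$\Re\mu_1>\Re\mu_2=-a_*=\Re\mu_3>\Re\mu_4,\qquad \frac{d}{d\Omega}\Re(\mu_2-\mu_3)\ne0 .$$
\end{prop}

\begin{proof}
Call $(\Omega,\mu)$ an {\it $a$-crossing} if $\Omega>0$, $\mu\in\Gamma_a$, and $\hat P(\mu,i\Omega)=0$. Call it {\it transverse} if $\mu$ is a simple root and $d\Re\mu/d\Omega\ne0$. Up to complex conjugation, the $a$-crossings correspond to the zeroes of the functions $\Re\Lambda_j(\xi)$. At a simple zero, $d\Lambda_j/d\mu$ is nonreal, so the crossing is transverse.

{\it Step 1. For each $a\in(0,\frac12]$ there are exactly two $a$-crossings, both transverse.} At $\xi=0$ we have $\Lambda_1\Lambda_2>0$ and $\Lambda_1+\Lambda_2=4a(a-\theta)/\theta$. Thus both $\Re\Lambda_j(0)$ have the sign of $a-\theta$.

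If $a>\theta$, each $\Re\Lambda_j$ has a zero in $\xi>0$. If $a<\theta$, one of them has two such zeroes, by Lemma \ref{pinch}. In both cases, \eqref{Hprod} and Lemma \ref{descartes} show that these zeroes are simple and that there are no others.

If $a=\theta$, the simple positive zero of $H$ gives one simple zero of one $\Re\Lambda_j$. Near $\xi=0$ the roots are analytic, with $\Lambda_2(\xi)=\overline{\Lambda_1(-\xi)}$. The simple zero of $H$ at $0$ therefore makes $\xi=0$ a simple zero of both $\Re\Lambda_j$. Only one of $\Lambda_1(0),\Lambda_2(0)$ has positive imaginary part, so this gives one more crossing.

{\it Step 2. The two crossings occur at the same $\Omega$ for some $a$.} Since $\Gamma_a$ splits for small and for large $\Omega$, one crossing is rightward, at $\Omega=\Omega_r(a)$, and the other is leftward, at $\Omega=\Omega_l(a)$. By the Implicit Function Theorem both functions are continuous, and $\Omega_r$ is decreasing. For small $\Omega$ there is an analytic root
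$$\mu=\tfrac12i\Omega\big(\theta+i\sqrt{\theta-\theta^2}\big)+O(\Omega^2),$$
which moves left from the origin. Hence $\Omega_l(a)\to0$ as $a\to0$, and $\Omega_l<\Omega_r$ for small $a$.

For $a=\frac12$, the equation $\hat P(-\frac12+i\xi,i\Omega)=0$, $\xi\in\R$, becomes
$$\xi^2=\tfrac14(1-2\theta),\qquad \tfrac\theta4\Omega^2+(1-\theta)\xi\Omega=(\xi^2+\tfrac14)^2 .$$
The positive solution $\Omega$ is smaller for $\xi>0$ than for $\xi<0$. At these two points,
$$\partial_\Omega\hat P=-\tfrac\theta2\Omega-(1-\theta)\xi<0,\qquad \Re\partial_\mu\hat P=2\Omega\xi,$$
so $d\Re\mu/d\Omega$ has the sign of $\xi$. Thus $\Omega_r(\frac12)<\Omega_l(\frac12)$. It follows that $\Omega_r(a_*)=\Omega_l(a_*)=:\Omega_*$ for some $a_*\in(0,\frac12)$.

{\it Step 3. Conclusion.} No root lies on $\Gamma_{a_*}$ for $\Omega\ne\Omega_*$, so (i) follows by continuation from small and large $\Omega$. At $\Omega_*$, two distinct simple roots cross $\Gamma_{a_*}$ transversally in opposite directions. By (i), the other two lie on opposite sides of it. This is (ii).
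\end{proof}

\section{Spectrum of long profiles}\label{long}

Let $p=p_0$. We first record two expansions of \eqref{evans} for large $L$.

Suppose that a vertical line separates the roots $\mu_1,\mu_2$ of $P_{\rm sp}$, on its right, from $\mu_3,\mu_4$, on its left. Write $Q_{ij}:=(\mu-\mu_i)(\mu-\mu_j)$. The operator $\Phi$ multiplies $\bfe(Q_{12})$ by $e^{L(\mu_1+\mu_2)}$. It is exponentially smaller on the invariant complement, which consists of the $2$-vectors whose exterior product with $\bfe(Q_{34})$ is zero. Therefore
\begin{equation}\label{gap}
e^{-L(\mu_1+\mu_2)}D=C_{12}+O(e^{-cL}),\qquad C_{12}:=\frac{[Q_-,Q_{34}]\,[Q_{12},Q_+]}{[Q_{12},Q_{34}]},
\end{equation}
for some $c>0$, locally uniformly in $(\lambda,s)$. Likewise, whenever the four roots are distinct,
\begin{equation}\label{sum}
D=\sum_{i<j}C_{ij}\,e^{L(\mu_i+\mu_j)},
\end{equation}
with $C_{ij}$ obtained from $C_{12}$ by permuting indices. By \eqref{coprime}, {\it none of these coefficients vanishes for $\lambda\ne0$.}

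Now let $\theta<32/81$ and put $\omega_*:=k_*^2\Omega_*/\eps$. Near $(\lambda,s)=(i\omega_*,s_*)$, number the roots of $P_{\rm sp}$ as in Proposition \ref{crossing}(ii). At that point,
$$\mu_2-\mu_3=:i\tau,\quad \tau\in\R\setminus\{0\};\qquad \partial_\lambda(\mu_2-\mu_3)=:\chi\notin\R .$$
Take $L=L_0+\ell$, $s=s(L)$, and $\lambda=i\omega_*+\zeta/L_0$. By \eqref{sL},
$$L(\mu_2-\mu_3)=i\tau L_0+i\tau\ell+\chi\zeta+O(1/L_0).$$
All terms of \eqref{sum} except those indexed by $12$ and $13$ are exponentially negligible. Thus
\begin{equation}\label{twoterm}
e^{-L(\mu_1+\mu_3)}D=C_{12}^*\,e^{i\tau L_0}e^{i\tau\ell+\chi\zeta}+C_{13}^*+O(1/L_0)
\end{equation}
as $L_0\to+\infty$, locally uniformly in $(\zeta,\ell)\in\C^2$, with nonzero constants $C_{12}^*$ and $C_{13}^*$.

\begin{proof}[Proof of Theorem \ref{threshold}]
(i) By Lemma \ref{fredholm}, we need only consider $|\lambda|\le R$. By Lemmas \ref{origin} and \ref{stableline}, expansion \eqref{gap} holds for $s$ near $s_*$, uniformly on the union of $\{\Re\lambda\ge0,\ |\lambda|\le R\}$ and a small disk about $0$. As $s\uparrow s_*$, its lefthand side converges uniformly to $C_{12}(\lambda,s_*)$, which vanishes at most at $\lambda=0$.

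At $(\lambda,s)=(0,s_*)$ we have $Q_{12}=\mu^2$ and $Q_{34}=(\mu+k_*)^2$. By \eqref{slow}, the only vanishing factor in $C_{12}$ is $Q_{12}(\mu_+^{\rm slow})$. By \eqref{coprime},
$$Q_{12}(\mu_+^{\rm slow})=(q_+-q_{\rm sp})\,(\mu_+^{\rm slow})^2/Q_{34}(\mu_+^{\rm slow}),$$
which vanishes to order exactly two. By Rouch\'e's Theorem, $D$ has exactly two zeroes in the region considered. By Lemma \ref{origin}, both are at the origin.

(ii) Set $\ell=0$ in \eqref{twoterm}. Any sequence $L_0\to\infty$ has a subsequence along which $e^{i\tau L_0}$ converges. The limiting function has zeroes $\zeta_0+2\pi in/\chi$, $n\in\mathbb Z$. Infinitely many of these have positive real part, since $\chi\notin\R$. Hurwitz's Theorem gives the first claim, and Proposition \ref{noreal} the second.

(iii) Fix $s$ for which the trilinear wave has an eigenvalue in $\Re\lambda>0$. By Lemma \ref{smoothing}, the Evans function for $p_h$, computed on a fixed interval, converges locally uniformly to that for $p_0$. So an unstable eigenvalue persists for small $h$.

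Nonlinear instability follows by a standard argument \cite[Chapter 5]{He}. With $\hat u:=u-d_1v_x$, system \eqref{main} takes the semilinear parabolic form
$$v_t-\hat u_x=d_1v_{xx},\qquad \hat u_t+p(v)_x=d_2\hat u_{xx}.$$
In the moving frame, a perturbation $\mathcal U\in H^1$ of $(v,\hat u)$ satisfies $\mathcal U_t=\mathcal A\mathcal U+\mathcal N(\mathcal U)$, with $\mathcal A$ sectorial and $\mathcal N:H^1\to L^2$ smooth and of quadratic order. The spectrum of $\mathcal A$ in $\Re\lambda>0$ is discrete. Let $\lambda$ be an eigenvalue of largest real part $\rho>0$, with eigenfunction $\mathcal U_0$. Then $\|e^{t\mathcal A}\|_{L^2\to H^1}\le Ct^{-1/2}e^{3\rho t/2}$. For small $r>0$, the equation
$$\mathcal U(t)=r\Re(e^{\lambda t}\mathcal U_0)+\int_{-\infty}^te^{(t-t')\mathcal A}\mathcal N(\mathcal U(t'))\,dt'$$
is thus solved by contraction in the norm $\sup_{t\le0}e^{-\rho t}\|\mathcal U(t)\|_{H^1}$. The solution is not stationary and tends to $0$ as $t\to-\infty$. So at some time it has positive distance from the set of translates of the wave, and it reaches that state from arbitrarily small perturbations.
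\end{proof}

We next find a Hopf point with the extra property needed for Theorem \ref{failure}.

\begin{prop}\label{hopf}
Let $p=p_0$ and $\theta<32/81$. There are $s_0\in(0,s_*)$ and $\omega_0>0$ such that:

(i) $D(\cdot,s_0)$ has a simple zero at $i\omega_0$, whose continuation $\lambda(s)$ satisfies $\Re\lambda'(s_0)\ne0$.

(ii) $\CalL(in\omega_0)$ is invertible at $s=s_0$ for all integers $n\ge2$.

(iii) If $X^0$ spans $\ker\CalL(i\omega_0)$ and $V=(X^0)''$, then
\begin{equation}\label{I}
I_0:=\int e^{2kx}|V|^2\,dq=(q_+-q_{\rm sp})e^{2kL}|V(L)|^2-(q_--q_{\rm sp})|V(0)|^2>0 .
\end{equation}
\end{prop}

\begin{proof}
(i) Let $L_0\to\infty$ through multiples of $2\pi/|\tau|$, and put $\zeta=i\upsilon$ in \eqref{twoterm}. The map $(\ell,\upsilon)\mapsto i\tau\ell+i\chi\upsilon$ is an isomorphism from $\R^2$ to $\C$. The limiting function therefore has a nondegenerate zero at a real point $(\ell,\upsilon)$. The convergence in \eqref{twoterm} is holomorphic, hence $C^1$, so this zero persists for large $L_0$. We obtain nondegenerate zeroes $(s_0,\omega_0)$ of $(s,\omega)\mapsto D(i\omega,s)$, with $L\to\infty$ and $\omega_0=\omega_*+O(1/L)$. Nondegeneracy is equivalent to (i).

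(ii) For $n\omega_0\ge R$, apply Lemma \ref{fredholm}. For the finitely many other $n$, Proposition \ref{crossing}(i) shows that \eqref{gap} holds near $(in\omega_*,s_*)$. Hence $D(in\omega_0,s_0)\ne0$ for large $L$.

(iii) Put $\sigma:=a_*k_*$. Then $\Re\mu_2$ and $\Re\mu_3$ equal $-\sigma+O(1/L)$. Write $X^0=\sum_jB_je^{\mu_jx}$ on $[0,L]$, normalized so that
$$\max\big\{|B_1e^{(\mu_1+\sigma)L}|,\ |B_2|,\ |B_3|,\ |B_4|\big\}=1 .$$
Then $B_1\to0$ and $|V(0)|\le C$. We claim that $e^{\sigma L}|V(L)|$ is bounded below.

The function $Z:=Q_+(\partial_x)X^0$ is $C^1$ and vanishes for $x\ge L$, so $Z(L)=Z'(L)=0$. On $(0,L)$, \eqref{coprime} gives $P_+(\partial_x)X^0=(q_{\rm sp}-q_+)V$. As $P_+/Q_+$ is a monic quadratic, it follows that $Z''(L^-)=(q_{\rm sp}-q_+)V(L)$. If $e^{\sigma L}V(L)\to0$ along a subsequence, then
$$\sum_{j=1}^3\mu_j^{\,l}\,Q_+(\mu_j)B_je^{(\mu_j+\sigma)L}\to0,\qquad l=0,1,2.$$
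In the limit the $\mu_j$ are distinct and $Q_\pm(\mu_j)\ne0$. So $B_1e^{(\mu_1+\sigma)L}$, $B_2$, and $B_3$ tend to zero. The condition $Q_-(\partial_x)X^0(0)=0$ then gives $B_4\to0$, contradicting the normalization. This proves the claim.

Consequently $e^{2kL}|V(L)|^2\ge C^{-1}e^{2(k-\sigma)L}\to\infty$, because $k\to k_*$ and $a_*<\frac12$. Thus \eqref{I} holds for large $L$.
\end{proof}

\section{Fixed-point scheme}\label{scheme}

We now construct periodic solutions by Lyapunov--Schmidt reduction, treating the time average separately from the oscillating part; compare \cite{SS2,GS}. The constant $K$, and with it the endstates, is one of the unknowns.

Work in the frame moving with speed $s$. Let $\vartheta=\omega t\in\R/2\pi\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean in $\vartheta$. With $\bar v$ the profile of Lemma \ref{smoothing} for parameters $(h,s)$, we seek
\begin{equation}\label{ansatz}
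v=\bar v(x)+z(x)+X_{xx},\qquad u=-sv+X_{xt},\qquad\langle X\rangle=0 .
\end{equation}
The first equation of \eqref{main} then holds identically. The second is the $x$-derivative of
$$X_{tt}-2sX_{xt}-\eps X_{xxt}+v_{xx}+2kv_x+p(v)+s^2v=K .$$
Define the {\it kinetic defect} $j$ and the nonlinear term $N$ by
$$j:=K-\CalK_h(s),\qquad N:=p(v)-p(\bar v)-p'(\bar v)(v-\bar v).$$
Subtracting \eqref{ODE} and separating the mean, we obtain
\begin{equation}\label{split}
Mz-j=-\langle N\rangle,\qquad \CalL(\omega\partial_\vartheta)X=\langle N\rangle-N .
\end{equation}

\begin{lem}\label{mean}
For $h>0$, the map $(z,j)\mapsto(Mz-j,z(0))$ is an isomorphism from $C^2_b\times\R$ to $C^0_b\times\R$. If $Mz-j=-g$, then
\begin{equation}\label{melnikov}
j\int e^{2kx}\bar v'\,dx=\int e^{2kx}\bar v'g\,dx .
\end{equation}
\end{lem}

\begin{proof}
Since $q_\pm>0$, the operator $M$ is Fredholm of index zero \cite{Pa}, with kernel spanned by $\bar v'$. The positive function $e^{2kx}\bar v'$ solves the adjoint equation and decays exponentially at both ends, because $g_\pm>k$. Integration by parts gives \eqref{melnikov}. Together with $\bar v'(0)>0$, this shows that the map is injective, hence bijective.
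\end{proof}

Fix $(s_0,\omega_0)$ and $X^0$ as in Proposition \ref{hopf}, with $\|X^0\|_{L^2}=1$. Choose $\Psi\in L^2$ outside the range of the corresponding operator $\CalL(i\omega_0)$.

\begin{lem}\label{border}
There is a closed disk $\mathcal B\subset\R^2$ centered at $(s_0,\omega_0)$ such that the following hold for all small $h\ge0$ and all $(s,\omega)\in\mathcal B$.

(i) $\CalL(in\omega)$ is invertible for $n\ge2$, and so is the map
$$H^4\times\C\to L^2\times\C,\qquad (Y,d)\mapsto\big(\CalL(i\omega)Y-d\Psi,\ (Y,X^0)_{L^2}\big).$$

(ii) Let $(Y,d)(s,\omega)$ be the preimage of $(0,1)$. Then $d\ne0$ on $\partial\mathcal B$, and its winding number there is nonzero.

(iii) $\int e^{2kx}|Y''|^2\,dq\ge I_0/2$.
\end{lem}

\begin{proof}
At $(h,s,\omega)=(0,s_0,\omega_0)$, (i) follows from Lemma \ref{fredholm} and Proposition \ref{hopf}, and $(Y,d)=(X^0,0)$. By Lemma \ref{smoothing} and the embedding $H^2\subset L^\infty$, the operator $\CalL(\lambda):H^4\to L^2$ is norm continuous in $(h,s,\lambda)$. Only finitely many $n$ are not covered by \eqref{high}, so (i) persists. The measures $dq$ have bounded mass, lie in a fixed interval, and depend weakly continuously on $(h,s)$. This gives (iii).

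For (ii), first take $h=0$ and replace $i\omega$ by a complex $\lambda$ near $i\omega_0$. Then $d$ is holomorphic in $\lambda$ and continuous in $s$. It vanishes exactly when $\CalL(\lambda)$ has a kernel, that is, at $\lambda=\lambda(s)$. By Rouch\'e's Theorem, it equals $(\lambda-\lambda(s))^l$ times a continuous nonvanishing function, for some fixed $l\ge1$. Since $\Re\lambda'(s_0)\ne0$, its winding number on a small circle $\partial\mathcal B$ is $\pm l$. With $\mathcal B$ fixed, this persists for small $h$ by uniform convergence.
\end{proof}

From now on we fix such an $h>0$; constants may depend on it. Let $\CalX$ be the space of real functions $X=\sum_{n\ne0}X_n(x)e^{in\vartheta}$ with
$$\|X\|_{\CalX}^2:=\sum_{n\ne0}\big(\|X_n\|_{H^4}^2+n^4\|X_n\|_{L^2}^2\big)<\infty .$$
By interpolation, $\|X_n''\|_{L^\infty}\le C|n|^{-3/4}(\|X_n\|_{H^4}+n^2\|X_n\|_{L^2})$. Hence $X_{xx}$ is continuous, with $\|X_{xx}\|_{L^\infty}\le C\|X\|_{\CalX}$.

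\begin{prop}\label{periodic}
For every small $r>0$, there is a point $(s,\omega)\in\mathcal B$ at which \eqref{split} has a solution with
\begin{equation}\label{expansion}
\|X-2r\Re(Ye^{i\vartheta})\|_{\CalX}+\|z\|_{C^2_b}+|j|\le Cr^2 .
\end{equation}
\end{prop}

\begin{proof}
For any $(s,\omega)\in\mathcal B$, consider the following system for $(z,j,X,\varrho)\in C^2_b\times\R\times\CalX\times\C$:
$$
\begin{aligned}
Mz-j&=-\langle N\rangle,& z(0)&=0,\\
\CalL(\omega\partial_\vartheta)X-2\Re(\varrho\Psi e^{i\vartheta})&=\langle N\rangle-N,\qquad& (X_1,X^0)_{L^2}&=r .
\end{aligned}
$$
By Lemma \ref{mean}, Lemma \ref{border}(i), and \eqref{high}, the lefthand sides define an isomorphism onto $C^0_b\times\R\times L^2_0\times\C$. Here $L^2_0$ is the space of real, square-integrable functions of $(x,\vartheta)$ with zero mean in $\vartheta$. The isomorphism depends continuously on $(s,\omega)$.

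Since $p_h$ is affine near $v_\pm$, the term $N$ is supported in a fixed bounded $x$-interval when $\|v-\bar v\|_{L^\infty}$ is small. On a ball of radius $Cr$ it therefore has size $O(r^2)$ and Lipschitz constant $O(r)$, in both $L^\infty$ and $L^2$. The Contraction Mapping Theorem gives a solution, continuous in $(s,\omega)$, that satisfies \eqref{expansion} and
$$\varrho=r\,d(s,\omega)+O(r^2)$$
uniformly on $\mathcal B$. By Lemma \ref{border}(ii), $\varrho$ has nonzero winding number on $\partial\mathcal B$ for small $r$. So it vanishes at some point of $\mathcal B$, and there we have a solution of \eqref{split}.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Take the solution of Proposition \ref{periodic}, with $r$ small, and define $(v,u)$ by \eqref{ansatz}.

{\it Regularity and endstates.} The term $N$ has bounded support in $x$ and is as regular as $z+X_{xx}$. Applying \eqref{high} repeatedly to \eqref{split}, we find that $z$ is smooth and that $X$ lies in every Sobolev space $H^l(\R\times\R/2\pi\mathbb Z)$. For large $|x|$, the bounded function $z$ solves $z''+2kz'-q_\pm z=j$, so it converges exponentially to $-j/q_\pm$.

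Thus $(v,u)$ is a smooth time-periodic solution in the moving frame. It tends, uniformly in $t$, to
$$v_\pm:=\bar v(\pm\infty)-j/q_\pm,\qquad u_\pm:=-sv_\pm .$$
These states satisfy \eqref{RH} with $K=\CalK_h(s)+j$. They lie in the affine parts of the two phases and are subsonic. The associated discontinuity dissipates energy at the rate $-s\int_{v_-}^{v_+}f\,dv$. For $j=0$ this is $\eps s^2\int(\bar v')^2>0$, so it remains positive for small $r$. This proves (ii).

{\it The kinetic defect.} By \eqref{expansion} and Taylor's Theorem,
$$\langle N\rangle=r^2p''(\bar v)|Y''|^2+O(r^3).$$
Since $p''(\bar v)\bar v'=-q'$, formula \eqref{melnikov} and Lemma \ref{border}(iii) give
$$j\int e^{2kx}\bar v'\,dx=-r^2\int e^{2kx}|Y''|^2\,dq+O(r^3)\le-\tfrac12I_0r^2+O(r^3)<0 .$$
So $K$ is close to $\CalK_h(s)$ and strictly smaller. By Lemma \ref{smoothing}, no traveling wave of speed $s$ runs from $v_-$ to $v_+$.

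All members of a chain of traveling waves of speed $s$ share the same $K$, so their endstates are among the three zeroes of $f$. One member would have to arrive at $v_+$ from $v_-$ or from $v_m$. The first possibility has just been excluded, and the second is excluded by Lemma \ref{monotone}. This proves (i).

{\it The limit.} The functions
$$(v^\eta,u^\eta)(x,t):=(v,u)\big((x-st)/\eta,\ t/\eta\big)$$
solve \eqref{scaled}, are bounded independently of $\eta$, and converge to \eqref{shock} for $x\ne st$. The differences $(v,u)-(v_\pm,u_\pm)$ are bounded in $L^2(\R_\pm)$, and $v_x$ is bounded in $L^2(\R)$, uniformly in time. A change of variables gives \eqref{rate}, and proves (iii).
\end{proof}

\begin{rem}
At fixed speed, the rate of energy dissipation increases with $K$. The inequality $K<\CalK_h(s)$ thus says that the pulsating phase boundary dissipates strictly less than the traveling wave of the same speed.
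\end{rem}

\end{document}
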